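\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\Qp}{\QQ_p}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}

\title{Mixed Tate Chabauty--Kim without elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corwin, Dan-Cohen and L\"udtke showed that Chabauty--Kim theory for the full unipotent fundamental group of $\mathbb P^1\smallsetminus\{0,1,\infty\}$ yields an algorithm for the $S$-unit equation which is unconditionally correct and conjecturally halts. We give a short proof of this equation solving theorem by simplifying the algorithm. We take generators of the motivic Lie algebra from the logarithm of the $p$-adic period point, so that their action can be read off from $p$-adic iterated integrals. What remains is a linear system and a finite check modulo a power of $p$. No bases of motivic periods, relations among multiple zeta values, elimination theory or Newton polygons are needed.
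\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $S$ be a finite set of primes, let $Z=\Spec\ZZ[1/S]$, and let
\[
X=\mathbb P^1\smallsetminus\{0,1,\infty\},
\]
so that $X(Z)$ is the set of solutions of the $S$-unit equation. The unipotent fundamental group of $X$ is a mixed Tate motive \cite{DG05}, and Kim's method \cite{Kim05} uses it to locate $X(Z)$ among the $p$-adic points, for a prime $p\in Z$. The maximal $N$-step nilpotent quotient gives an ideal of Coleman functions, the \emph{Kim functions} of level $N$. Their zero loci form a chain
\[
X(\Zp)\supseteq X(\Zp)_{Z,1}\supseteq X(\Zp)_{Z,2}\supseteq\dots\supseteq X(Z),
\]
which according to Kim's Conjecture \cite{BDKW18} reaches $X(Z)$.

The explicit theory was first developed mainly for the polylogarithmic quotient, on which the unipotent motivic Galois group acts trivially \cite{DCW16,Bro17,DC20,DCC20}. Corwin, Dan-Cohen and L\"udtke \cite{CDL26} extended it to the full fundamental group. Their opening example, which we recover along the way, is the following.

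\begin{thm}[{\cite[Theorem 1.1]{CDL26}}]\label{thm:function}
Let $Z=\Spec\ZZ[1/2]$ and let $p$ be odd. With $a=\frac87\Li_4(2)$ and $b=\frac47\Li_{3,1}(-1)$,
\begin{multline*}
\log(2)\zeta(3)\bigl(\Li_{3,1}(z)+\tfrac18\log(z)^2\Li_1(z)^2\bigr)\\
-a\log(z)\Li_{2,1}(z)-b\Li_1(z)\bigl(\Li_3(z)-\zeta(3)\bigr)
\end{multline*}
is a Kim function of level $4$.
\end{thm}

Their general result is the \emph{Equation solving theorem} \cite[Theorem 1.3]{CDL26}, which turns the method into an algorithm for every $Z$. Our purpose is to prove it more simply, in the following form.

\begin{thm}\label{thm:main}
Let $Z=\Spec\ZZ[1/S]$ and $p\in Z$.
\begin{enumerate}
\item If the Chabauty--Kim algorithm of \S\ref{sec:algorithm} halts, then its output is $X(Z)$.
\item It halts if the $p$-adic period conjecture (\ref{conj:period}), Goncharov's conjecture refined with respect to ramification (\ref{conj:goncharov}) and Kim's Conjecture (\ref{conj:kim}) hold.
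\end{enumerate}
\end{thm}

The proof in \cite{CDL26} finds Kim functions by elimination, and elimination requires exact input. It therefore constructs a basis of motivic periods and an approximate change of basis \cite[\S3]{DC20}. It then computes the Galois action over $\QQ$, using Brown's theorem \cite{Bro12a} and a fourth conjecture, that the known relations among motivic multiple zeta values are complete. Finally it counts roots by Newton polygons. A recent preprint of Hirose \cite{Hir26} (see also \cite{HS20}) supplies a complete set of relations. This removes the fourth hypothesis but none of the steps.

We do not eliminate, and so we can work over $\Qp$ throughout. Write the logarithm of the $p$-adic period point as $\ep_1+\ep_2+\cdots$. Under the period conjecture, $\ep_3,\ep_5,\dots$ and the canonical elements $\tau_\ell$ ($\ell\in S$) freely generate the motivic Lie algebra. Hence there are Lie polynomials $P_n$ over $\Qp$ with
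\begin{equation}\label{eq:universal}
\ep_n=P_n\bigl((\tau_\ell)_{\ell\in S};\ \ep_3,\ep_5,\dots\bigr).
\end{equation}
This identity holds on every mixed Tate motive over $Z$. On a sufficiently faithful motive it is a linear system for the coefficients of $P_n$. On the space of paths to an unknown point $z\in X(Z)$ it is an analytic equation in $z$ and the valuations $v_\ell(z)$, $v_\ell(1-z)$, which range over a compact $p$-adic set. The conjectures imply that these equations have only the expected solutions, all of them simple, and such a statement can be certified modulo a power of $p$.

Let us be precise about the scope. Unconditional algorithms based on linear forms in logarithms have long been known \cite{dW89}; here, as in \cite{CDL26}, the point is to obtain one from the Selmer scheme and its localization map. Our algorithm replaces that of \cite{CDL26}. It has the same input and output, but does not compute generators of the Kim ideal on the way, so its halting does not verify Kim's Conjecture. We do not revisit the machine verification of that conjecture for $p<1000$ in \cite[Theorem 1.2]{CDL26}. A convention on Goncharov's conjecture which is implicit in \cite{CDL26} is spelled out in \S\ref{sec:paths}.

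Several ideas below have earlier sources. The description of the Selmer scheme by cocycles is due to Dan-Cohen--Wewers, Brown and L\"udtke \cite{DCW16,Bro17,Lud26}, and \S\ref{sec:action} restates it. Section \ref{sec:level4} condenses a calculation of \cite[\S\S4--5]{CDL26}. Using the homogeneous components of the logarithm of a comparison element goes back at least to Drinfeld \cite{Dri91}; for the $p$-adic setting compare \cite{CU13}. Calibrating against iterated integrals over a smaller open subscheme is Dan-Cohen's idea \cite{DC20}, inspired by Brown \cite{Bro12b}. The final test follows the pattern of a sieve combined with a rank criterion \cite{BS10,Sik13}, with the global coordinates kept as unknowns in $\Zp$ as in \cite{EL23}. What we add is the use of \eqref{eq:universal} as a system of equations, and the rigidity statement (Proposition \ref{prop:rigidity}) which makes elimination unnecessary.

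\section{Background on Mixed Tate Chabauty--Kim}

This section lists the standard facts we use, all of which predate \cite{CDL26}, together with the three conjectures. If $2\in Z$ then $X(Z)\subseteq X(\ZZ_2)=\emptyset$. So for $p=2$ the algorithm simply outputs $\emptyset$, and we assume from now on that $p$ is odd.

\subsection{The motivic Lie algebra and the period point}

Let $U_Z$ be the unipotent radical of the de Rham Tannaka group of mixed Tate motives over $Z$, and let $A(Z)=\bigoplus A(Z)_n$ be its graded coordinate ring. Its Lie algebra is the completion of a graded Lie algebra $\fn=\fn(Z)=\bigoplus_{n\ge1}\fn_n$ over $\QQ$, where degree $n$ means weight $-2n$. Elements of $\fn_n$ are linear forms on $A(Z)_n$. The algebra $\fn$ is free on elements $\tau_\ell$ ($\ell\in S$) of degree $1$ and $\sigma_n$ of degree $n=3,5,7,\dots$ \cite[\S2]{DG05}. We normalize by $\langle\tau_\ell,\log^\fu(q)\rangle=v_\ell(q)$ and $\langle\sigma_3,\zeta^\fu(3)\rangle=1$. For $Z^o\subseteq Z$ dense open, $\fn(Z)$ is the quotient of $\fn(Z^o)$ by the ideal generated by the additional $\tau_\ell$.

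Comparing the Frobenius and Hodge splittings of the weight filtration gives the \emph{period point} $\eta\in U_Z(\Qp)$, compatibly for all open subschemes containing $p$ (\cite{CU13}, normalized as in \cite[\S3.3]{BKL23}). We write
\[
\log\eta=\sum_{n\ge1}\ep_n,\qquad \ep_n\in\fn_n\otimes\Qp .
\]
Fix a $\QQ$-basis of each $\fn_n$. The logarithm identifies $A(Z)$ with the polynomial ring in the corresponding coordinates.

\begin{conj}[$p$-adic period conjecture \cite{Yam10}]\label{conj:period}
Evaluation at $\eta$ is injective on $A(Z)$. Equivalently, the coordinates of all the $\ep_n$ are algebraically independent over $\QQ$.
\end{conj}

\subsection{Path modules}\label{sec:paths}

Let $Z^o\subseteq Z$ be open with $p\in Z^o$. Let $C\subseteq\QQ$ be a finite set such that the points of $C\cup\{\infty\}$ remain distinct modulo every prime of $Z^o$. Let $o,z$ be $Z^o$-integral basepoints of $\mathbb A^1\smallsetminus C$, possibly tangential. The canonical de Rham path identifies de Rham paths from $o$ to $z$ with grouplike series in noncommuting letters $e_c$ ($c\in C$). The action of $U_{Z^o}$ on paths extends to a graded linear representation on all series, defined over $\QQ$, which we call the \emph{path module} of $(C,o,z)$. By \cite[\S\S4--5]{DG05} and \cite[Theorem 1.2]{Gon05}, an element $u$ acts by
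\begin{equation}\label{eq:action}
g\longmapsto\kappa_z(u)\cdot\phi_u(g),\qquad
\phi_u(e_c)=\kappa_c(u)^{-1}e_c\,\kappa_c(u).
\end{equation}
Here $\phi_u$ is a continuous algebra automorphism, and $\kappa_z$, $\kappa_c$ are the generating series of motivic iterated integrals from $o$ to $z$ and from $o$ to a unit tangent vector at $c$.

The degree one coefficients of these series are motivic logarithms of explicit rational numbers, so the matrix of $\tau_\ell$ is given by $\ell$-adic valuations. At $u=\eta$ the coefficients are Coleman iterated integrals, and these can be computed to any precision \cite[\S2.2, \S6]{DC20}. Thus \emph{on a path module truncated in any degree, the matrices of $\tau_\ell$ and $\eta$, and hence of the $\ep_n$, can be computed to any precision.}

The coefficients of the series $\kappa_z$, for varying $(C,o,z)$, include all \emph{combinatorially unramified} iterated integrals over $Z^o$ in the sense of \cite{DC20}. We use \cite[Conjecture 2.2.7]{DC20} in the following form.

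\begin{conj}[Goncharov's conjecture refined with respect to ramification]\label{conj:goncharov}
For each $N$ there is a $Z^o$ as above such that these coefficients span $A(Z^o)_n$ for $1\le n\le N$.
\end{conj}

The condition $p\in Z^o$ is not written in the formulation of \cite{CDL26}. It is needed there just as here, since that algorithm also evaluates the iterated integrals over $Z^o$ by Coleman integration at $p$.

\subsection{The thrice-punctured line}

Now take $C=\{0,1\}$ and $o=\vec1_0$, with $e_0,e_1$ corresponding to $dz/z$ and $dz/(1-z)$. As subscripts, $0$ and $1$ denote the standard tangential basepoints. Let $H=\QQ\langle\!\langle e_0,e_1\rangle\!\rangle$, and let $L=\prod_{n\geq 1} L_n\subseteq H$ be the space of Lie series. Extensions of scalars are completed with respect to degree. \emph{We identify an element of $H$ with the operator of left multiplication by it.}

For a $Z$-integral basepoint $z$, let $\rho_z$ be the representation \eqref{eq:action} of $U_Z$, and of $\fn$, on $H$. Thus $\rho_0(u)=\phi_u$ and $\rho_z(u)=\kappa_z(u)\rho_0(u)$. Differentiating, we see that $\rho_0(\nu)$, for $\nu\in\fn$, is the derivation with
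\begin{equation}\label{eq:derivation}
e_0\mapsto0,\qquad e_1\mapsto[e_1,\psi_\nu],\qquad
\psi_\nu=\sum_w\langle\nu,\zeta^\fu(w)\rangle\, w\in L.
\end{equation}
In particular $\rho_0(\tau_\ell)=0$.

For $z\in X(\Zp)$ let $G(z)=\sum_w\Li_w(z)\,w$ be the generating series of $p$-adic multiple polylogarithms. The function $\Li_{n_1,\dots,n_r}$ is the coefficient of $e_0^{n_1-1}e_1\cdots e_0^{n_r-1}e_1$, and $\log$ is that of $e_0$. The series $G(z)$ is grouplike, its coefficients are analytic on each residue disc, and
\begin{equation}\label{eq:KZ}
G'(z)=\Omega(z)G(z),\qquad\Omega(z)=\frac{e_0}{z}+\frac{e_1}{1-z}.
\end{equation}
For $z\in X(Z)$ we have $\kappa_z(\eta)=G(z)$, and so
\begin{equation}\label{eq:point}
\rho_z(\eta)=G(z)\rho_0(\eta),\qquad
\rho_z(\tau_\ell)=Y_\ell(z):=v_\ell(z)e_0-v_\ell(1-z)e_1 .
\end{equation}

\subsection{Kim functions}

Let $\Pi_N$ be the group $\exp L$ modulo terms of degree $>N$. Over a $\Qp$-algebra, the points of the level $N$ Selmer scheme are the $\mathbb G_m$-equivariant cocycles $c\colon U_Z\to\Pi_N$, and the localization map is $c\mapsto c(\eta)$; see \cite[Theorem 3.2]{BKL23} and \cite[\S4]{Lud26}. Let $\varphi\in\mathcal O(\Pi_N)\otimes\Qp$ vanish at $c(\eta)$ for all such cocycles over all $\Qp$-algebras. We then call $z\mapsto\varphi(G(z))$ a \emph{basic Kim function}. By definition these functions generate the ideal of Kim functions of level $N$.

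As in \cite{CDL26}, Kim's Conjecture includes the reducedness of the locus, and so reads as follows.

\begin{conj}[Kim's Conjecture]\label{conj:kim}
For $N$ large, the basic Kim functions of level $N$ have common zero set $X(Z)$, and at each point of $X(Z)$ one of them has nonzero derivative.
\end{conj}

\section{Cocycles as representations}\label{sec:action}

\begin{defn}
A \emph{Selmer representation} over a $\Qp$-algebra $R$ is a representation $\rho$ of $\fn\otimes\Qp$ on $H\otimes R$ such that
\[
\rho(\nu)\in\rho_0(\nu)+L_n\otimes R\qquad\text{for all $n$ and all }\nu\in\fn_n\otimes\Qp .
\]
\end{defn}

Since $\rho$ raises degrees, it integrates to $U_Z$. Each $\rho_z$ is an example.

\begin{lemma}\label{lem:selmer}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item On any set of homogeneous free generators $\nu$ of $\fn\otimes\Qp$, the values of a Selmer representation may be prescribed arbitrarily in $\rho_0(\nu)+L_{\deg\nu}\otimes R$.
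\item The equivariant cocycles with values in $\Pi_N$ are the truncations of the maps $u\mapsto\rho(u)1$, with $\rho$ a Selmer representation.
\end{enumerate}
\end{lemma}

\begin{proof}
For $W\in L$, the commutator $[\rho_0(\nu),W]$ is left multiplication by the element $\rho_0(\nu)(W)$ of $L$. So $L$ is an ideal in the Lie algebra of operators $\rho_0(\fn)+L$. The condition $\rho\equiv\rho_0\bmod L$ therefore passes from generators to their brackets, which proves (a).

By the Baker--Campbell--Hausdorff formula, $\rho(u)=c(u)\rho_0(u)$ with $c(u)\in\exp L$, and then $c(u)=\rho(u)1$. Multiplicativity of $\rho$ is the cocycle identity $c(uu')=c(u)\phi_u(c(u'))$, and gradedness is equivariance. Conversely, a cocycle $c$ with values in $\Pi_N$ gives a graded representation $u\mapsto c(u)\rho_0(u)$ modulo degree $>N$. Its derivative lifts to a Selmer representation by (a).
\end{proof}

\section{The cocycle evaluation map in level 4}\label{sec:level4}

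In this section $Z=\Spec\ZZ[1/2]$. Only Lemma \ref{lem:alpha} is needed later.

Put $\tau=\tau_2$, $\sigma=\sigma_3$, $\lambda=\log(2)$ and $\zeta=\zeta(3)$. In degrees at most $4$, the algebra $\fn$ has basis $\tau$, $\sigma$, $[\tau,\sigma]$, and $\ep_1=\lambda\tau$, $\ep_3=\zeta\sigma$. Exponentiating gives, modulo degree $>4$,
\[
\eta=e^{\lambda\tau}+\zeta\sigma+a\,\tau\sigma+b\,\sigma\tau
\qquad\text{for some $a,b\in\Qp$ with }a+b=\lambda\zeta .
\]
A Selmer representation has $\rho(\tau)=Y=xe_0+ye_1$ and $\rho(\sigma)=\rho_0(\sigma)+W$, with $W$ a Lie element of degree $3$. By \eqref{eq:derivation},
\begin{equation}\label{eq:level4}
\rho(\eta)1=e^{\lambda Y}+\zeta W+a\,YW+b\bigl(WY+y[e_1,\psi_\sigma]\bigr)
\end{equation}
modulo degree $>4$. Let $\alpha,\beta$ be the coefficients of $e_0^2e_1$, $e_0e_1^2$ in $W$. The coefficient of $e_0^2e_1$ in $\psi_\sigma$ is $1$, and $e_0^3$ occurs in neither $W$ nor $\psi_\sigma$. So the series \eqref{eq:level4} has coefficients
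\begin{equation}\label{eq:coefficients}
\begin{aligned}
\log&=\lambda x,&\Li_1&=\lambda y,\\
\Li_3&=\tfrac16\lambda^3x^2y+\zeta\alpha,&
\Li_{2,1}&=\tfrac16\lambda^3xy^2+\zeta\beta,\\
\Li_4&=\tfrac1{24}\lambda^4x^3y+ax\alpha,\quad&
\Li_{3,1}&=\tfrac1{24}\lambda^4x^2y^2+ax\beta+by(\alpha-1).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:alpha}
For $\rho=\rho_z$ with $z=2,\frac12,-1$, the triple $(x,y,\alpha)$ equals $(1,0,\frac78)$, $(-1,1,\frac78)$, $(0,-1,-\frac34)$, respectively.
\end{lemma}

\begin{proof}
The values of $x,y$ come from \eqref{eq:point}. The number $\alpha$ is rational and independent of $p$, so we may compute it at a regular prime, where $\zeta\ne0$ \cite[Remark 2.20]{Fur04}. Compare the formula for $\Li_3$ in \eqref{eq:coefficients} with the identities
\[
\Li_3(\tfrac12)=\tfrac78\zeta+\tfrac16\lambda^3,\qquad
\Li_3(2)=\Li_3(\tfrac12)-\tfrac16\lambda^3,\qquad
\Li_3(-1)=-\tfrac34\zeta .
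\]
The first is in \cite[Appendix B]{DCW16}. The others are the inversion and distribution relations \cite[Propositions 6.4 and 6.1]{Col82}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:function}]
At $z=2$ and $z=-1$, the formulas \eqref{eq:coefficients} give $\Li_4(2)=\frac78a$ and $\Li_{3,1}(-1)=\frac74b$. So $a,b$ are the constants of the theorem. For an arbitrary Selmer representation put $m=\frac16\lambda^4x^2y^2$. Then
\begin{align*}
\Li_{3,1}+\tfrac18\log^2\Li_1^2&=m+ax\beta+by(\alpha-1),\\
\log\cdot\Li_{2,1}&=m+\lambda\zeta x\beta,\\
\Li_1\cdot(\Li_3-\zeta)&=m+\lambda\zeta y(\alpha-1).
\end{align*}
The combination with coefficients $\lambda\zeta,-a,-b$ is $(\lambda\zeta-a-b)m=0$. Now apply Lemma \ref{lem:selmer}(b).
\end{proof}

\section{Constructing equations for the integral points}

\subsection{The equations}\label{sec:equations}

We return to arbitrary $Z$. For $z\in X(\Zp)$, write
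\[
\log\bigl(G(z)\rho_0(\eta)\bigr)=\sum_{n\ge1}E_n(z),
\]
where the operator $E_n(z)$ on $H\otimes\Qp$ raises degrees by $n$. Suppose that $P_n$ is a Lie polynomial of degree $n$ satisfying \eqref{eq:universal}. For $Y=(Y_\ell)\in(L_1\otimes\Qp)^S$ put
\begin{equation}\label{eq:f}
f_n(z,Y)=\Bigl(E_n(z)-P_n\bigl(Y;E_3(z),E_5(z),\dots\bigr)\Bigr)1 .
\end{equation}
This is homogeneous of degree $n$. Its $2^n$ coefficients are polynomials in the coordinates of $Y$ and the $\Li_w(z)$ with $w$ of length at most $n$.

If $z\in X(Z)$, then $E_n(z)=\rho_z(\ep_n)$ and $Y_\ell(z)=\rho_z(\tau_\ell)$ by \eqref{eq:point}. Applying $\rho_z$ to \eqref{eq:universal} therefore gives
\begin{equation}\label{eq:vanishing}
f_n(\xi(z))=0,\qquad\text{where }\xi(z):=\bigl(z,(Y_\ell(z))_{\ell\in S}\bigr).
\end{equation}

\begin{example}
If $\#S=1$ then $\fn_2=0$, so $P_2=0$ and $f_2=(\Li_2(z)-\frac12\log(z)\Li_1(z))[e_0,e_1]$. Thus \eqref{eq:vanishing} is Coleman's dilogarithm equation.
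\end{example}

\subsection{Rigidity}

We show next that the period point determines the valuations of an integral point. We use the following elementary fact, valid over any field of characteristic zero:
\begin{equation}\label{eq:centralizer}
0\ne\delta\in L_1,\quad 0\neq W\in L_n,\quad n\ge2\qquad\Longrightarrow\qquad[\delta,W]\ne0 .
\end{equation}
Indeed, after a change of basis $\delta=e_0$. A homogeneous element of $H$ commuting with $e_0$ is a multiple of a power of $e_0$, and $e_0^n$ is not a Lie element.

\begin{lemma}\label{lem:inner}
Let $z\in X(Z)$. For each $n\ge4$ there is a $\nu\in\fn_n$ such that $\rho_z(\nu)$ is a nonzero element of $L_n$.
\end{lemma}

\begin{proof}
Write $z=m_0/m_\infty$ and $1-z=m_1/m_\infty$ with pairwise coprime integers. If $\ell$ divides $m_0$, $m_1$ or $m_\infty$, then $\ell\in S$, and $Y_\ell(z)$ is a nonzero multiple of $e_0$, $e_1$ or $e_1-e_0$, respectively. One of the three integers is even, so $Y_2(z)\ne0$. By \eqref{eq:centralizer}, if $\nu$ works in degree $n\ge2$ then $[\tau_2,\nu]$ works in degree $n+1$. So it suffices to find $\nu$ in degree $2$ or $4$.

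If two of the three integers have prime factors, say $\ell$ and $q$, take $\nu=[\tau_\ell,\tau_q]$. Otherwise $z\in\{2,\frac12,-1\}$, and $\rho_z$ factors through $\fn(\Spec\ZZ[1/2])$. In the notation of \S\ref{sec:level4},
\[
\rho_z([\tau,\sigma])=[Y,W]-y[e_1,\psi_\sigma]\in L_4 .
\]
The coefficients of $e_0^3e_1$ and $e_0^2e_1^2$ are $x\alpha$ and $x\beta+y(1-\alpha)$. By Lemma \ref{lem:alpha}, the first is nonzero for $z=2,\frac12$, and the second is nonzero for $z=-1$.
\end{proof}

For the rest of this section assume Conjecture \ref{conj:period}, and let $R=\Qp[t]/(t^2)$. For odd $n\ge3$, the element $\ep_n$ is then a nonzero multiple of $\sigma_n$ plus a Lie polynomial in generators of lower degree. Hence the $\tau_\ell$ and $\ep_3,\ep_5,\dots$ freely generate $\fn\otimes\Qp$, and every $P_n$ exists and is unique.

\begin{prop}\label{prop:rigidity}
Let $z\in X(Z)$, and let $\rho$ be a Selmer representation over $R$ with $\rho(\ep_n)=\rho_z(\ep_n)$ for all $n$. Then $\rho(\tau_\ell)=Y_\ell(z)$ for all $\ell\in S$.
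\end{prop}

\begin{proof}
Let $K\subseteq\Qp$ be the field generated by the coordinates of the $\rho(\tau_\ell)$ in the basis $e_0,e_1,te_0,te_1$. Let $K_n$ be obtained from $K$ by adjoining the coordinates of $\ep_1,\dots,\ep_{n-1}$. The extension $K_{n+1}/K_n$ has transcendence degree at most $\dim\fn_n$, whereas $K_{n+1}/\QQ$ has transcendence degree at least $\sum_{m\le n}\dim\fn_m$ by the period conjecture. Since $K$ is finitely generated, the first bound is attained for all large $n$. The coordinates of $\ep_n$ are then algebraically, hence linearly, independent over $K_n$. Thus for large $n$:
\begin{itemize}
\item[$(*)$] Suppose a linear map sends $\fn_n$ to operators with matrix entries in $K_n+tK_n$, and its $\Qp$-linear extension kills $\ep_n$. Then the map is zero.
\end{itemize}

Let $n$ be large and even. Every element of $\fn_n$ is a Lie polynomial over $K_n$ in the $\tau_\ell$ and the $\ep_m$ with $3\le m<n$ odd. The images of these under $\rho$ have entries in $K_n+tK_n$, because $\rho(\ep_m)=\rho_z(\ep_m)$ and $\rho_z$ is defined over $\QQ$. So $(*)$ applies to $\rho-\rho_z$, and $\rho=\rho_z$ on $\fn_n$.

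Now let $n$ be large and odd, and put $\delta=\rho(\tau_\ell)-Y_\ell(z)\in L_1\otimes R$. Since $\rho$ and $\rho_z$ agree on $\ep_n$ and on $[\tau_\ell,\ep_n]$, we have $[\delta,\rho_z(\ep_n)]=0$. By $(*)$, $[\delta,\rho_z(\nu)]=0$ for all $\nu\in\fn_n$. Take $\nu$ as in Lemma \ref{lem:inner} and write $\delta=\delta_0+t\delta_1$. Then \eqref{eq:centralizer} gives $\delta_0=\delta_1=0$.
\end{proof}

\subsection{The solutions}

\begin{prop}\label{prop:zeros}
Assume Conjectures \ref{conj:period} and \ref{conj:kim}. The common zeros of all the $f_n$ are the points $\xi(z)$ with $z\in X(Z)$. At each of them, the differentials of the $f_n$ have trivial common kernel.
\end{prop}

\begin{proof}
In view of \eqref{eq:vanishing}, both claims follow once we show that every $R$-valued common zero is one of the $\xi(z)$. Let $(\tilde z,Y)$ be such a zero. Here $Y\in(L_1\otimes R)^S$, and $\tilde z=z+th$ with $z\in X(\Zp)$ and $h\in\Qp$.

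The series $G(\tilde z)=\exp(th\Omega(z))G(z)$ is grouplike. By the Baker--Campbell--Hausdorff formula, $E_n(\tilde z)\in\rho_0(\ep_n)+L_n\otimes R$. So Lemma \ref{lem:selmer}(a) provides a Selmer representation with
\[
\rho(\tau_\ell)=Y_\ell\quad(\ell\in S),\qquad\rho(\ep_n)=E_n(\tilde z)\quad(n=3,5,\dots).
\]
For every $n$, the difference $E_n(\tilde z)-\rho(\ep_n)$ is a left multiplication. By \eqref{eq:universal} its value at $1$ is $f_n(\tilde z,Y)=0$. Hence $\rho(\ep_n)=E_n(\tilde z)$ for all $n$, and exponentiating gives $\rho(\eta)1=G(\tilde z)$.

By Lemma \ref{lem:selmer}(b), every basic Kim function $F$ satisfies $F(z)+thF'(z)=0$. Kim's Conjecture forces $z\in X(Z)$ and $h=0$. Now $\rho(\ep_n)=E_n(z)=\rho_z(\ep_n)$ for all $n$, so $Y_\ell=Y_\ell(z)$ by Proposition \ref{prop:rigidity}.
\end{proof}

\section{Algorithms}

No conjecture is assumed in this section unless it is named. A $p$-adic quantity is called \emph{computable} if we can approximate it to any prescribed precision.

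\subsection{Computing the Lie polynomials}

Let $Z^o$ be as in \S\ref{sec:paths}. Let $\mathfrak f$ be the free graded Lie algebra over $\Qp$ with a generator of degree $1$ for each prime $\ell\notin Z^o$ and one generator in each degree $3,5,\dots$. Let $\theta\colon\mathfrak f\to\fn(Z^o)\otimes\Qp$ send these generators to the $\tau_\ell$ and to $\ep_3,\ep_5,\dots$.

\begin{defn}
Let $V$ be a finite direct sum of path modules over $Z^o$, taken modulo degree $>N$. We call $V$ \emph{$N$-faithful} if the composite
\begin{equation}\label{eq:composite}
\mathfrak f_n\xrightarrow{\ \theta\ }\fn(Z^o)_n\otimes\Qp\longrightarrow\End(V\otimes\Qp)
\end{equation}
is injective for all $n\le N$.
\end{defn}

\begin{lemma}\label{lem:P}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $V$ is $N$-faithful, this can be verified in finite time, and $V$ yields computable Lie polynomials $P_1,\dots,P_N$ satisfying \eqref{eq:universal}.
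\item Under Conjectures \ref{conj:period} and \ref{conj:goncharov}, for every $N$ there is an $N$-faithful $V$ over some $Z^o$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In a basis of Lie monomials, the matrix of \eqref{eq:composite} is computable by \S\ref{sec:paths}. Injectivity means that a maximal minor is nonzero, which is visible at finite precision. The first two spaces in \eqref{eq:composite} have the same dimension, so $\theta$ is then bijective in degree $n$. The element $\theta^{-1}(\ep_n)$ is the unique preimage under \eqref{eq:composite} of the matrix of $\ep_n$, and is computable by Cramer's rule. Setting the generators indexed by $\ell\in Z\smallsetminus Z^o$ equal to zero gives $P_n$.

(b) Take $Z^o$ as in Conjecture \ref{conj:goncharov}. Let $V$ be the sum of finitely many path modules whose iterated integrals span $A(Z^o)_n$ for $1\le n\le N$. A nonzero $\nu\in\fn(Z^o)_n\otimes\Qp$ pairs nontrivially with one of these integrals, and the pairing is a coefficient of $\nu\cdot1$ in the corresponding summand. So the second map in \eqref{eq:composite} is injective. For odd $n\ge3$, the period conjecture makes $\ep_n$ nonzero in the abelianization of $\fn(Z)\otimes\Qp$, hence also in that of $\fn(Z^o)\otimes\Qp$. So $\theta$ is an isomorphism.
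\end{proof}

\subsection{Power series}\label{sec:series}

The points $\xi(z)$ lie in the compact set
\[
B=X(\Zp)\times(\Zp e_0\oplus\Zp e_1)^S .
\]
Writing $z=r+ps$ with $r\in\{2,\dots,p-1\}$, we identify $B$ with $p-2$ copies of $\Zp^d$, where $d=1+2\#S$. Congruences between points of $B$ refer to these coordinates, within one copy.

By \eqref{eq:KZ}, the $j$th derivative of $G$ is $\Omega_jG$, where $\Omega_0=1$ and $\Omega_{j+1}=\Omega_j'+\Omega_j\Omega$. The coefficients of $\Omega_j$ lie in $\ZZ[\frac1z,\frac1{1-z}]$, so $\Omega_j(r)$ is $p$-integral, and
\[
G(r+ps)=\sum_{j\ge0}\frac{p^j}{j!}\,s^j\,\Omega_j(r)\,G(r),\qquad v_p(p^j/j!)\ge j/2 .
\]
Both $G(r)$ and $\rho_0(\eta)$ are computable by \S\ref{sec:paths}. So if $P_n$ is computable, each scalar component of $f_n$ is given on each copy of $\Zp^d$ by a power series with coefficients tending to zero, and we can compute the whole series modulo any power of $p$. We multiply each component by the least power $p^i$, $i\ge0$, which makes all its coefficients integral, and keep the notation $f_n$.

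\subsection{Equation solving algorithm}\label{sec:algorithm}

Enumerate the tuples $(\Xi,k,N,Z^o,V)$, where $\Xi$ is a finite subset of $X(Z)$, $1\le k\le N$, and $V$ is a finite sum of path modules over $Z^o$ modulo degree $>N$. Run the following steps for all tuples in parallel.

\begin{enumerate}[label=\emph{Step \arabic*.},leftmargin=*]
\item Increase the precision until $V$ is seen to be $N$-faithful. Then compute $f=(f_1,\dots,f_N)$ modulo $p^N$.
\item Check that for each $z\in\Xi$, the Jacobian matrix of $f$ at $\xi(z)$ has a $d\times d$ minor which is nonzero modulo $p^k$.
\item Check that every solution of $f\equiv0\pmod{p^N}$ in $B$ is congruent modulo $p^k$ to some $\xi(z)$ with $z\in\Xi$.
\end{enumerate}

Step 3 is a finite check, since $f$ has integral coefficients. As soon as one tuple passes all three steps, output $\Xi$ and halt.

\subsection{Equation solving theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
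(1) Suppose a tuple passes, and let $z'\in X(Z)$. By \eqref{eq:vanishing} and Step 3, $\xi(z')=\xi(z)+h$ for some $z\in\Xi$, with $|h|\le p^{-k}$ in the maximum norm. Both points are exact zeros of $f$, and $f$ has integral coefficients. So Taylor expansion gives $|Jh|\le|h|^2$, where $J$ is the $d\times d$ submatrix of the Jacobian found in Step 2. The adjugate of $J$ is integral, and therefore
\[
|\det J|\,|h|\le|h|^2 .
\]
Since $|\det J|>p^{-k}\ge|h|$, this forces $h=0$. Thus $z'=z\in\Xi$.

(2) By Kim's Conjecture, $X(Z)$ is closed and discrete in $X(\Zp)$, hence finite. Take $\Xi=X(Z)$. By Lemma \ref{lem:P}, for every $N$ some $V$ passes Step 1. The resulting $f_n$ do not depend on $N$ or $V$, because the $P_n$ are unique. By Proposition \ref{prop:zeros}, at each of the finitely many points $\xi(z)$ there are $d$ components of the $f_n$ with independent differentials. So we can fix $k$ such that Step 2 succeeds for all large $N$.

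Let $B'\subseteq B$ be the compact set of points not congruent modulo $p^k$ to any $\xi(z)$. The closed sets
\[
B'_N=\{\xi\in B' : f_n(\xi)\equiv0\bmod p^N\text{ for all }n\le N\}
\]
decrease with $N$, and their intersection is empty by Proposition \ref{prop:zeros}. Hence $B'_N=\emptyset$ for large $N$, which says that Step 3 succeeds.
\end{proof}

\end{document}
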